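\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathfrak{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathcal{U}(\Omega)}
\newcommand{\Cinf}{C^{\infty}(\overline{\Omega})}

\begin{document}

\title[Interpolation of spaces associated with elliptic operators]{A sharp interpolation theorem for distribution spaces associated with elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spaces $X(A,Y)=\{u\in X:Au\in Y\}$, where $X$ is a Besov or Triebel--Lizorkin space over a bounded Lipschitz domain and $A$ is a differential operator. Chepurukhina and Murach proved that interpolation preserves the form of these spaces if $A$ is scalar and properly elliptic and $Y$ contains a Besov space. We prove this for arbitrary quasi-Banach distribution spaces $Y$, all systems with surjective principal symbol, and every interpolation functor except the sum of spaces. Nonsmooth coefficients are allowed. The result is sharp in three respects. Surjectivity of the symbol is necessary; the sum functor is a true exception exactly when the adjoint equation has a nonzero solution supported in the closed domain; and the Lipschitz condition cannot be replaced with any weaker H\"older condition. As an application, we obtain the Fredholm property of elliptic problems with rough boundary data for all exponents, including infinite ones, with the sharp threshold for the regularity of the right-hand side.
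\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper deals with the spaces $X(A,Y):=\{u\in X:Au\in Y\}$, quasi-normed by $\|u\|_X+\|Au\|_Y$. Here $A$ is a linear partial differential operator (PDO) of order $m$ on a bounded Lipschitz domain $\Omega$, $X$ is a Besov or Triebel--Lizorkin space over $\Omega$, and $Y$ is a quasi-Banach space of distributions. Since the work of Lions and Magenes \cite{LM}, these spaces have served as solution spaces for elliptic problems with irregular boundary data, and interpolation has been a main tool for handling them.

The most general interpolation result for them that we know is due to Chepurukhina and Murach \cite[Theorem~3.1]{CM}. It states that
\begin{equation}\label{main}
\FF[X_0(A,Y_0),X_1(A,Y_1)]=
(\FF[X_0,X_1])(A,\FF[Y_0\cap Z_0,Y_1\cap Z_1])
\end{equation}
for each interpolation functor $\FF$, where $Z_j$ is obtained from $X_j$ by lowering the smoothness index by $m$. In that theorem $A$ is scalar, properly elliptic, and has smooth coefficients. Both $Y_0$ and $Y_1$ have to be \emph{admissible}, i.e., to contain some Besov or Triebel--Lizorkin space. This excludes $Y_j=\{0\}$, which gives the solutions of $Au=0$, as well as spaces defined by support, boundary, or moment conditions. The case $Y_0=Y_1=\{0\}$ was treated separately, for particular functors, when the coefficients are constant \cite{KMM} or when the domain is smooth and the spaces are Hilbert \cite{ADM}.

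Our aim is to find out exactly when \eqref{main} holds with no assumption on $Y_0$ and $Y_1$. For a matrix PDO of order $m$ with smooth coefficients, the answer is as follows.

\begin{quote}
\emph{Formula \eqref{main} holds for all $X_j$, all $Y_j$, and all functors other than $[E_0,E_1]\mapsto E_0+E_1$ if and only if the principal symbol of $A$ is surjective on $\overline{\Omega}\times(\RR^n\setminus\{0\})$.}
\end{quote}

In \cite{CM}, admissibility absorbs the smoothing remainder of a parametrix. We reduce this remainder to a finite-rank projector, the same for all spaces. It cannot be removed altogether, because an elliptic equation with smooth coefficients need not be solvable. We then show that finitely many solvability conditions affect no interpolation functor except the sum.

The paper has five sections and two appendices. Section~\ref{sec2} contains the abstract part of the argument. Section~\ref{sec3} proves \eqref{main} (Theorem~\ref{th-main}) and its converse (Theorem~\ref{th-converse}). It also presents a counterexample in H\"older domains (Theorem~\ref{th-cusp}) and the extension to nonsmooth coefficients (Theorem~\ref{th-rough}), whose proofs occupy the appendices. Section~\ref{sec4} treats boundary-value problems (Theorem~\ref{th-Fredholm}). Section~\ref{sec5} compares the results with earlier ones.

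\section{Basic results}\label{sec2}

All spaces are complex, and $\hookrightarrow$ denotes a continuous embedding. An interpolation pair $[E_0,E_1]$ consists of quasi-Banach spaces continuously embedded in a Hausdorff linear topological space. A \emph{morphism} $[E_0,E_1]\to[G_0,G_1]$ is a linear map $E_0+E_1\to G_0+G_1$ that is bounded from $E_j$ to $G_j$ for $j=0,1$. Two bounded operators $E_j\to G_j$ that agree on $E_0\cap E_1$ define a morphism.

An \emph{interpolation functor} $\FF$ assigns to every pair a quasi-Banach space with
$E_0\cap E_1\hookrightarrow\FF[E_0,E_1]\hookrightarrow E_0+E_1$, so that each morphism is bounded from $\FF[E_0,E_1]$ to $\FF[G_0,G_1]$. We also allow functors defined only on Banach pairs; all the given spaces are then assumed to be Banach. We call $\FF$ the \emph{sum functor} if $\FF[E_0,E_1]=E_0+E_1$ for every pair. Equalities of spaces are understood up to equivalence of quasi-norms.

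\begin{lemma}\label{lem-codim}
Let $\FF$ be an interpolation functor other than the sum functor. Let $\Lambda$ be a bounded linear operator from $E_0+E_1$ to a finite-dimensional space, and put $E_j^\Lambda:=E_j\cap\ker\Lambda$. Then
\[
\FF[E_0^\Lambda,E_1^\Lambda]=\FF[E_0,E_1]\cap\ker\Lambda.
\]
\end{lemma}

\begin{proof}
\emph{Step~$1$.} Suppose that $\FF[\CC,\{0\}]=\CC$. Given any pair $[G_0,G_1]$ and $g\in G_0$, the map $c\mapsto cg$ is a morphism $[\CC,\{0\}]\to[G_0,G_1]$. Hence $G_0\subset\FF[G_0,G_1]$. Similarly, $\FF[\{0\},\CC]=\CC$ implies $G_1\subset\FF[G_0,G_1]$. Since $\FF$ is not the sum functor, at least one of the spaces $\FF[\CC,\{0\}]$ and $\FF[\{0\},\CC]$ is zero. By symmetry we assume that
\begin{equation}\label{degenerate}
\FF[\{0\},\CC]=\{0\}.
\end{equation}

\emph{Step~$2$.} Put $V:=\Lambda(E_0\cap E_1)$ and choose a linear map $\rho:V\to E_0\cap E_1$ with $\Lambda\rho=I$. Extend it to linear maps $\rho_j:\Lambda(E_j)\to E_j$ with $\Lambda\rho_j=I$. The bounded operators $I-\rho_j\Lambda:E_j\to E_j^\Lambda$ agree on $E_0\cap E_1$. They define a morphism $\Pi:[E_0,E_1]\to[E_0^\Lambda,E_1^\Lambda]$.

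Let $e\in\FF[E_0,E_1]\cap\ker\Lambda$, and write $e=e_0+e_1$ with $e_j\in E_j$. If a linear functional $\omega$ vanishes on $V$, then $x_0+x_1\mapsto\omega(\Lambda x_1)$, where $x_j\in E_j$, is a well-defined morphism $[E_0,E_1]\to[\{0\},\CC]$. By \eqref{degenerate} it annihilates $e$. Therefore $\Lambda e_1\in V$, and so $\Lambda e_0=-\Lambda e_1\in V$. It follows that
\[
\Pi e=e-\rho\Lambda e_0-\rho\Lambda e_1=e,
\]
whence $e\in\FF[E_0^\Lambda,E_1^\Lambda]$. The opposite embedding is evident and continuous. The quasi-norms are equivalent by the open mapping theorem.
\end{proof}

\begin{theorem}\label{th-basic}
Let $T:[X_0,X_1]\to[Z_0,Z_1]$ and $R:[Z_0,Z_1]\to[X_0,X_1]$ be morphisms such that $\Lambda:=I-TR$ has finite rank. Let $Y_j\hookrightarrow Z_j$, $j=0,1$, be arbitrary quasi-Banach spaces. Then:
\begin{itemize}
\item[(i)] Every interpolation functor other than the sum functor satisfies
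\begin{equation}\label{abstract}
\FF[X_0(T,Y_0),X_1(T,Y_1)]=(\FF[X_0,X_1])(T,\FF[Y_0,Y_1]).
\end{equation}
\item[(ii)] If $\Lambda T=0$, then the sum functor satisfies \eqref{abstract} if and only if
\begin{equation}\label{sum-cond}
\Lambda(Y_0)\cap\Lambda(Y_1)=\Lambda(Y_0\cap Y_1).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Interpolating the embeddings $X_j(T,Y_j)\hookrightarrow X_j$ and the operators $T:X_j(T,Y_j)\to Y_j$, we see that the left side of \eqref{abstract} is continuously embedded in the right side. Both sides are complete, so only the reverse inclusion of sets is at issue.

(i) Put $E_j:=X_j\times Y_j$ and
\[
\Lambda'(u,y):=\Lambda(Tu-y),\qquad \Phi(u,y):=u-R(Tu-y).
\]
Then $T\Phi(u,y)=y+\Lambda'(u,y)$. Thus $\Phi$ is bounded from $E_j\cap\ker\Lambda'$ to $X_j(T,Y_j)$. Let $u$ belong to the right side of \eqref{abstract}. The vector $(u,Tu)=(u,0)+(0,Tu)$ lies in $\FF[E_0,E_1]\cap\ker\Lambda'$, which equals $\FF[E_0\cap\ker\Lambda',E_1\cap\ker\Lambda']$ by Lemma~\ref{lem-codim}. Hence $u=\Phi(u,Tu)$ belongs to the left side.

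(ii) Assume \eqref{sum-cond}. Let $u=u_0+u_1$ and $Tu=y_0+y_1$, where $u_j\in X_j$ and $y_j\in Y_j$. Since $\Lambda T=0$, we have $\Lambda y_0=-\Lambda y_1=\Lambda y$ for some $y\in Y_0\cap Y_1$. Then
\[
u=\Phi(u_0,y_0-y)+\Phi(u_1,y_1+y)\in X_0(T,Y_0)+X_1(T,Y_1).
\]
Conversely, assume \eqref{abstract} for the sum functor, and let $\Lambda y_0=\Lambda y_1$ with $y_j\in Y_j$. The vector $u:=R(y_0-y_1)$ satisfies $Tu=y_0-y_1$. Hence $u=v_0+v_1$ with $v_j\in X_j(T,Y_j)$. Now $y:=y_0-Tv_0=y_1+Tv_1$ lies in $Y_0\cap Y_1$, and $\Lambda y=\Lambda y_0$.
\end{proof}

\section{Main results}\label{sec3}

Let $\Omega\subset\RR^n$, $n\geq2$, be a bounded domain. Its boundary is Lipschitz everywhere except in Theorem~\ref{th-cusp}. Let $K$ denote the restriction of distributions to $\Omega$. As in \cite{CM}, $\UU$ is the class of the spaces $E^s_{p,q}(\Omega):=K(E^s_{p,q}(\RR^n))$ with the quotient quasi-norm. Here $E\in\{B,F\}$ indicates the Besov or Triebel--Lizorkin scale, $s\in\RR$, $0<p,q\leq\infty$, and $p<\infty$ if $E=F$. We write
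\[
X^{(\tau)}:=E^{s+\tau}_{p,q}(\Omega)\quad\mbox{for}\quad X=E^s_{p,q}(\Omega),
\qquad H^s:=F^s_{2,2}(\Omega).
\]
Distributions may be vector-valued; the number of components is omitted from the notation.

Every $X\in\UU$ satisfies $H^t\hookrightarrow X\hookrightarrow H^{-t}$ for large $t$. If $p,q<\infty$, then $X$ is separable and $\Cinf=\bigcap_tH^t$ is dense in it. Put $H^{-\infty}:=\bigcup_tH^t$. An operator is called \emph{smoothing} if it is bounded between Sobolev spaces of any two orders. We use two known facts.
\begin{itemize}
\item[(F1)] There is a linear operator $J$ on $H^{-\infty}$ such that $KJ=I$ and $J:E^s_{p,q}(\Omega)\to E^s_{p,q}(\RR^n)$ is bounded for all the above parameters \cite[Theorem~4.1]{Rychkov}.
\item[(F2)] A pseudodifferential operator with symbol in $S^\tau_{1,\delta}(\RR^n\times\RR^n)$, $0\leq\delta<1$, is bounded from $E^s_{p,q}(\RR^n)$ to $E^{s-\tau}_{p,q}(\RR^n)$ for all these parameters \cite[Section~6.2.2]{T92}. By the closed graph theorem, its quasi-norm is estimated by finitely many seminorms of the symbol.
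\end{itemize}

Consider a PDO
\[
A=\sum_{|\mu|\leq m}a_\mu(x)D^\mu,\qquad D:=-i\partial,\quad m\geq1,
\]
whose coefficients are matrices, possibly rectangular, with entries in $\Cinf$. Its principal symbol $A^\circ(x,\xi):=\sum_{|\mu|=m}a_\mu(x)\xi^\mu$ is assumed not to vanish identically. We call $A$ \emph{right elliptic} if $A^\circ(x,\xi)$ is surjective for all $x\in\overline\Omega$ and $\xi\in\RR^n\setminus\{0\}$. For scalar operators and square systems this is the usual ellipticity. Examples outside the scope of \cite{CM} are the powers of the Cauchy--Riemann operator, the Dirac and Lam\'e systems, and the divergence. Let $A^+$ be the formal adjoint of $A$, and put
\[
N^+:=\{w\in C^\infty(\RR^n):\operatorname{supp}w\subset\overline\Omega,\ A^+w=0\}.
\]

\begin{theorem}\label{th-main}
Let $A$ be right elliptic, $X_0,X_1\in\UU$, and $Z_j:=X_j^{(-m)}$. Then:
\begin{itemize}
\item[(i)] Formula \eqref{main} holds for arbitrary quasi-Banach spaces $Y_0,Y_1\hookrightarrow\mathcal D'(\Omega)$ and every interpolation functor other than the sum functor.
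\item[(ii)] For the sum functor, \eqref{main} holds for all such $Y_0,Y_1$ if and only if $N^+=\{0\}$.
\end{itemize}
\end{theorem}

The proof needs a solution operator that serves the whole class $\UU$.

\begin{lemma}\label{lem-R}
Let $A$ be right elliptic. There is a linear operator $R$ on $H^{-\infty}$ with the following properties:
\begin{itemize}
\item[(a)] $R:X^{(-m)}\to X$ is bounded for every $X\in\UU$;
\item[(b)] $\Lambda:=I-AR$ is a smoothing projector, and $\Lambda A=0$;
\item[(c)] the rank of $\Lambda$ is finite and equals $\dim N^+$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step~$1$.} Extend $A$ to a right elliptic PDO in an open set $U\supset\overline\Omega$. The square system $AA^+$ is elliptic in $U$. It has a properly supported parametrix $Q_0$ of order $-2m$, so that $AA^+Q_0=I+S_0$, where $S_0$ has a smooth kernel \cite[Section~18.1]{H}. Choose $\chi\in C^\infty_0(U)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline\Omega$. The operator $Q:=\chi A^+Q_0\chi$ has order $-m$ and principal symbol
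\begin{equation}\label{symbol}
\chi^2(A^\circ)^*\bigl(A^\circ(A^\circ)^*\bigr)^{-1}.
\end{equation}
By (F1) and (F2), $R_0:=KQJ$ has property (a). Moreover, $AR_0=I+S$, where $S:=KS_0\chi J$ is smoothing.

\emph{Step~$2$.} Since $S$ is compact on $L_2(\Omega)$, there are bounded operators $G$ and $\Pi$ on $L_2(\Omega)$ such that $(I+S)G=I-\Pi$ and $\Pi$ has finite rank. Put $R_1:=R_0(I-S+SGS)$. Then $R_1-R_0$ is smoothing, and on $H^{-\infty}$ we have
\[
AR_1=I-S^2+S(I-\Pi)S=I-\Lambda_1,\qquad \Lambda_1:=S\Pi S.
\]
The operator $\Lambda_1$ is smoothing, and its range $\mathcal L\subset\Cinf$ is finite-dimensional.

\emph{Step~$3$.} Put $\mathcal L_0:=\mathcal L\cap A(\Cinf)$. If $u\in\Cinf$, then
\[
\Lambda_1Au=A(u-R_1Au)\in\mathcal L_0.
\]
Since $\mathcal L_0$ is finite-dimensional and $\Cinf$ is dense in each $H^t$, we have $\Lambda_1Au\in\mathcal L_0$ for all $u\in H^{-\infty}$. Choose a linear map $\rho:\mathcal L\to\Cinf$ such that $A\rho f=f$ for $f\in\mathcal L_0$, and put $R:=R_1+\rho\Lambda_1$. The difference $R-R_0$ is smoothing, which gives (a). The operator $\Lambda=(I-A\rho)\Lambda_1$ is smoothing, has finite rank, and satisfies $\Lambda A=0$. Finally, $\Lambda^2=\Lambda(I-AR)=\Lambda$.

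\emph{Step~$4$.} Write $\Lambda f=\sum_i\lambda_i(f)e_i$, where $(e_i)$ is a basis of the range of $\Lambda$. The functional $\lambda_iK$ is bounded on every $H^t(\RR^n)$. It therefore equals $(\cdot,w_i)$ for a smooth function $w_i$, which is supported in $\overline\Omega$. The identity $\Lambda A=0$ gives $w_i\in N^+$. These functions are linearly independent because $\lambda_i(e_k)=\delta_{ik}$. If $w\in N^+$ and $f\in\Cinf$, then integration by parts gives $(ARf,w)_\Omega=0$. Hence
\[
(f,w)_\Omega=(\Lambda f,w)_\Omega=\sum_i(f,w_i)_\Omega\,(e_i,w)_\Omega.
\]
Thus the $w_i$ span $N^+$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th-main}$.]
Since $A:X_j\to Z_j$ is bounded, $X_j(A,Y_j)=X_j(A,Y_j\cap Z_j)$. By Lemma~\ref{lem-R}, Theorem~\ref{th-basic} applies to $T:=A$ and the spaces $Y_j\cap Z_j$. This proves (i). It also proves the sufficiency in (ii), because $N^+=\{0\}$ means that $\Lambda=0$.

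Suppose that $N^+\neq\{0\}$. Take $f_0\neq0$ in the range of $\Lambda$ and $v\in\Cinf$ with $Av\neq0$, and put $f_1:=f_0+Av$. Then $\Lambda f_0=\Lambda f_1\neq0$, and $f_0,f_1$ are linearly independent. The spaces $Y_j:=\CC f_j$ violate \eqref{sum-cond}.
\end{proof}

\begin{remark}
The exceptional case does occur. By Pli\'s's example \cite{Plis} (see also \cite[Theorem~13.6.15]{H}), some scalar elliptic operators with smooth coefficients have nonzero compactly supported solutions.

For given $Y_0$ and $Y_1$, the sum functor satisfies \eqref{main} if and only if the spaces $Y_j\cap Z_j$ satisfy \eqref{sum-cond}. This is so if both contain $\Cinf$, so that \cite[Theorem~3.1]{CM} is recovered in full. It is also so if one of them contains the other. In particular,
\[
\FF[X_0\cap\ker A,X_1\cap\ker A]=\FF[X_0,X_1]\cap\ker A
\]
for every interpolation functor without exception.
\end{remark}

We abbreviate $X(A,\{0\})$ to $X(A,0)$. By Lemma~\ref{lem-R}, the operator
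\begin{equation}\label{P}
P:=I-RA
\end{equation}
projects every $X\in\UU$ onto $X(A,0)$ and preserves $\Cinf$. This yields criteria for separability and density.

\begin{corollary}\label{cor-dense}
Let $A$ be right elliptic, $X=E^s_{p,q}(\Omega)$ with $p,q<\infty$, and $Z:=X^{(-m)}$. Let $Y\hookrightarrow\mathcal D'(\Omega)$ be any quasi-Banach space, and endow $Y^\Lambda:=Y\cap A(X)$ with the quasi-norm of $Y\cap Z$. Then:
\begin{itemize}
\item[(i)] $X(A,Y)$ is separable if and only if $Y\cap Z$ is separable.
\item[(ii)] $\Cinf\cap X(A,Y)$ is dense in $X(A,Y)$ if and only if $\Cinf\cap Y^\Lambda$ is dense in $Y^\Lambda$. In particular, $\Cinf\cap\ker A$ is dense in $X(A,0)$.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem-R}, $Y^\Lambda=Y\cap Z\cap\ker\Lambda$ is closed and of finite codimension in $Y\cap Z$. The map $u\mapsto(Pu,Au)$ is an isomorphism of $X(A,Y)$ onto $X(A,0)\times Y^\Lambda$, with inverse $(h,f)\mapsto h+Rf$. Both maps preserve smoothness up to the boundary. It remains to note that $X(A,0)=P(X)$ is separable and that $P(\Cinf)$ is dense in it.
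\end{proof}

Right ellipticity is necessary for \eqref{main}, even if only admissible Hilbert spaces $Y_j$ and the complex method are considered.

\begin{theorem}\label{th-converse}
Suppose that $A$ is not right elliptic. Then there is a Hilbert space $Y_1$ with $H^1\hookrightarrow Y_1\hookrightarrow H^0$ such that \eqref{main} fails for $X_0=X_1=H^m$, $Y_0=H^0$, and $\FF=[\cdot,\cdot]_{1/2}$.
\end{theorem}

\begin{proof}
Let $\mathcal H:=A(H^m)+H^1$. This is the range of the bounded operator $T:H^m\times H^1\to H^0$, $T(u,v):=Au+v$, and it is dense in $H^0=L_2(\Omega)$.

\emph{Step~$1$.} We claim that $\mathcal H\neq H^0$. Otherwise every $w\in C_0^\infty(\Omega)$ can be written as $w=Au+v$ with $\|u\|_{H^m}+\|v\|_{H^1}\leq c\|w\|_{L_2}$. Taking the inner product with $w$, we get
\[
\|w\|_{L_2}\leq c\bigl(\|A^+w\|_{H^{-m}(\RR^n)}+\|w\|_{H^{-1}(\RR^n)}\bigr).
\]
Put $w=e^{itx\cdot\xi}\varphi(x)$, where $|\xi|=1$ and $\varphi\in C_0^\infty(\Omega)$, and let $t\to\infty$. Since $t^k\|e^{itx\cdot\xi}\psi\|_{H^{-k}(\RR^n)}\to\|\psi\|_{L_2}$ for every test function $\psi$, we obtain
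\[
\|\varphi\|_{L_2}\leq c\,\|A^\circ(\cdot,\xi)^*\varphi\|_{L_2}.
\]
Hence $|e|\leq c|A^\circ(x,\xi)^*e|$ for all vectors $e$ and $x\in\Omega$, and by continuity for $x\in\overline\Omega$. Thus $A$ is right elliptic, a contradiction.

\emph{Step~$2$.} We construct an orthonormal sequence $(g_k)_{k\geq1}$ in $H^0$ whose closed linear span meets $\mathcal H$ only at zero. The nonnegative operator $\Theta:=(TT^*)^{1/2}$ has range $\mathcal H$, so it is injective but not surjective. Therefore infinitely many intervals $(2^{-i-1},2^{-i}]$, $i\geq0$, have nonzero spectral projectors. Split these intervals into infinitely many infinite families. Let $\Pi_k$ be the spectral projector of the union of the $k$-th family.

The restriction of $\Theta$ to $\Pi_k(H^0)$ is injective and not bounded below. Its range $\mathcal H\cap\Pi_k(H^0)$ is thus a proper subset of $\Pi_k(H^0)$. Choose a unit vector $g_k\in\Pi_k(H^0)\setminus\mathcal H$. Each $\Pi_k$ preserves $\mathcal H$. Hence $\sum c_kg_k\in\mathcal H$ implies that $c_kg_k\in\mathcal H$, i.e. $c_k=0$, for every $k$.

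\emph{Step~$3$.} Choose $\xi$ and $\varphi\in C_0^\infty(\Omega)$ with $A^\circ(\cdot,\xi)\varphi\not\equiv0$. The functions $t^{-m}e^{itx\cdot\xi}\varphi$, $t\geq1$, are bounded in $H^m$. As $t\to\infty$, their images under $A$ tend to zero in $H^0$ weakly but not in norm. Thus $A:H^m\to H^0$ is not compact. The embedding $H^{1/2}\hookrightarrow H^0$ is compact, so the closed graph theorem provides $u\in H^m$ such that $f:=Au\notin H^{1/2}$.

Put $f_k:=f+2^{-k^2}g_k$ and
\[
Y_1:=\Bigl\{v+\sum_{k\geq1}c_k2^{-k}f_k:\ v\in H^1,\ (c_k)\in\ell_2\Bigr\}.
\]
By Step~2, such an element belongs to $\mathcal H$ only if all $c_k$ vanish. Hence the representation is unique, and we may give $Y_1$ the Hilbert norm of $H^1\times\ell_2$. For the same reason, $H^m(A,Y_1)=H^m(A,H^1)$. Therefore $A$ maps the left side of \eqref{main} into $[H^0,H^1]_{1/2}=H^{1/2}$, and $u$ does not belong to that side.

On the other hand, $\|f_k\|_{Y_1}=2^k$, so
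\[
\|f_{k+1}-f_k\|_{[H^0,Y_1]_{1/2}}\leq
\|f_{k+1}-f_k\|_{H^0}^{1/2}\,\|f_{k+1}-f_k\|_{Y_1}^{1/2}\leq c\,2^{(k-k^2)/2}.
\]
Thus $(f_k)$ converges in $[H^0,Y_1]_{1/2}$, and its limit is $f$. Hence $u$ belongs to the right side of \eqref{main}.
\end{proof}

The assumption on the boundary is optimal on the H\"older scale. Recall that the spaces over $\Omega$ are defined by restriction.

\begin{theorem}\label{th-cusp}
Let $\kappa>1$, and let
\[
\Omega:=\bigl((-1,1)\times(-2,2)\bigr)\setminus\{x\in\RR^2:x_1\geq0,\ |x_2|\leq x_1^\kappa\},
\]
which is a domain of class $C^{0,1/\kappa}$. Then \eqref{main} fails for $A=\Delta$, $X_0=H^0$, $X_1=H^1$, and $\FF=[\cdot,\cdot]_\theta$ whenever $1/(\kappa+1)<\theta<1/2$. This happens both for $Y_0=Y_1=H^0$ and for $Y_0=Y_1=\{0\}$.
\end{theorem}

We prove this in Appendix~A. Smoothness of the coefficients, by contrast, can be relaxed once $X_0$ and $X_1$ are fixed.

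\begin{theorem}\label{th-rough}
Let $\Omega$ be Lipschitz, $X_0,X_1\in\UU$, and $Z_j:=X_j^{(-m)}$. Let $A:[X_0,X_1]\to[Z_0,Z_1]$ be a morphism. Suppose that there are PDOs $A_k$ of order $m$ with coefficients in $\Cinf$ such that
\begin{itemize}
\item[(a)] $\|A-A_k\|_{X_j\to Z_j}\to0$ as $k\to\infty$, for $j=0,1$;
\item[(b)] $A_k^\circ(x,\xi)$ converges, uniformly for $x\in\overline\Omega$ and $|\xi|=1$, to an everywhere surjective matrix function.
\end{itemize}
Then assertion $(\mathrm i)$ of Theorem~$\ref{th-main}$ holds for $A$.
\end{theorem}

The proof is in Appendix~B. The theorem applies to right elliptic operators in each of the following situations:
\begin{itemize}
\item $X_j=F^m_{p_j,2}(\Omega)$ with $1<p_j<\infty$, and all $a_\mu\in C(\overline\Omega)$;
\item $X_j=F^1_{p_j,2}(\Omega)$ with $1<p_j<\infty$, and $A=\operatorname{div}(a\nabla)$ with $a\in C(\overline\Omega)$;
\item $X_j\in\UU$ has arbitrary parameters $s_j,p_j,q_j$, and all $a_\mu\in B^\varrho_{\infty,\infty}(\Omega)$, where $\varrho>|s_j-m|+n/\min\{p_j,q_j\}$ for $j=0,1$.
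\end{itemize}
Indeed, one obtains $A_k$ by extending and mollifying the coefficients. In the last case they converge in $B^{\varrho'}_{\infty,\infty}$ for $\varrho'<\varrho$, and (a) follows from the multiplier theorem \cite[Section~2.8.2]{T83}.

\section{Applications to elliptic problems with rough boundary data}\label{sec4}

Now let $\Gamma:=\partial\Omega$ be of class $C^\infty$. Consider the problem
\[
Au=f\quad\mbox{in}\ \Omega,\qquad B_ju=g_j\quad\mbox{on}\ \Gamma,\quad j=1,\ldots,l.
\]
Here $A$ is a scalar properly elliptic PDO of order $2l$, each $B_j$ is a boundary PDO of arbitrary order $m_j$, and all coefficients are smooth. The system $B:=(B_1,\ldots,B_l)$ satisfies the Lopatinskii condition. Write $B_ju=\sum_{k=0}^{d}Q_{j,k}(\partial_\nu^ku)|_\Gamma$ with tangential PDOs $Q_{j,k}$ and the least possible $d$. Thus $d$ is the \emph{normal} order of $B$, and $d\leq\max_jm_j$. For $X=E^s_{p,q}(\Omega)$ we put
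\[
\partial X:=\prod_{j=1}^lB^{s-m_j-1/p}_{p,r}(\Gamma),\qquad
\pi(p,n):=\max\Bigl\{\frac1p,\frac np-n+1\Bigr\},
\]
where $r:=q$ if $E=B$ and $r:=p$ if $E=F$.

We use the following known facts; see \cite[Theorem~3.3.3]{T83}, \cite{BdM}, and \cite[Theorems 1.1 and 1.3, Corollary~1.2, Section~5]{Johnsen}.
\begin{itemize}
\item[(E1)] If $s>d+\pi(p,n)$, then $B:X\to\partial X$ is bounded.
\item[(E2)] For large $t$, the operator $(A,B):H^t\to H^{t-2l}\times\partial H^t$ is Fredholm, with a kernel $N\subset\Cinf$ independent of $t$. There is a finite-dimensional space $M$ such that
\[
\Cinf\times(C^\infty(\Gamma))^l=M\dotplus(A,B)(\Cinf).
\]
\item[(E3)] There is a row $V=(V_1,\ldots,V_l)$ of Poisson operators, taken from a parametrix of the problem, such that $AV$ and $BV-I$ are smoothing. It is bounded from $\partial X$ to $X$ for every $X\in\UU$. If $C$ is a boundary PDO of order $c$, then $CV_j$, defined on smooth functions, is a pseudodifferential operator on $\Gamma$ of order $c-m_j$.
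\end{itemize}

\begin{theorem}\label{th-Fredholm}
Let $X\in\UU$ and $Y=G^\alpha_{\beta,\gamma}(\Omega)\in\UU$, where $G\in\{B,F\}$. Suppose that $W:=Y^{(2l)}$ is contained in $X$. Then:
\begin{itemize}
\item[(i)] If $\alpha>d-2l+\pi(\beta,n)$, the operator $(A,B)$ extends from $W$ to a bounded Fredholm operator
\begin{equation}\label{Fredholm}
(A,B):X(A,Y)\to Y\times\partial X.
\end{equation}
Its kernel is $N$, and $M$ is a complement of its range.
\item[(ii)] If $\alpha<d-2l+\pi(\beta,n)$, the operator $B$ has no continuous extension from $\Cinf$ to an operator $X(A,Y)\to(\mathcal D'(\Gamma))^l$.
\end{itemize}
\end{theorem}

The extension is given by formula \eqref{def-B} below, which does not depend on $X$ or $Y$. If all exponents are finite, it is the extension by continuity from $\Cinf$. Indeed, $X(A,Y)=X(A,0)+W$, and smooth functions are then dense in both summands.

\begin{proof}
\emph{Step~$1$.} Let $\sigma\in\RR$, and let $t>\sigma$ be large. By (E2),
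\[
\|v\|_{H^t}\leq c\bigl(\|(A,B)v\|_{H^{t-2l}\times\partial H^t}+\|v\|_{H^\sigma}\bigr),\qquad v\in H^t.
\]
Apply this to $v:=h-VBh$, where $h\in\Cinf$ and $Ah=0$. Since $(A,B)v=-(AV,BV-I)Bh$, property (E3) gives
\begin{equation}\label{apriori}
\|h-VBh\|_{H^t}\leq c\bigl(\|h\|_{H^\sigma}+\|Bh\|_{\partial H^\sigma}\bigr).
\end{equation}

\emph{Step~$2$.} We define $B$ on solutions of $Ah=0$. Let $X=E^s_{p,q}(\Omega)\hookrightarrow H^\sigma$, and put $L:=(1-\Delta)^k$. The Dirichlet problem for $AL$, with boundary operator $B'v:=((\partial_\nu^iv)|_\Gamma)_{0\leq i<l+k}$, is elliptic. Let $V'$ be its row of Poisson operators. Take $k$ so large that
\[
s+2k>l+k-1+\pi(p,n)\quad\mbox{and}\quad\sigma+2k>l+k-1/2.
\]
Then (E1) applies to $B'$ on $X^{(2k)}$ and on $H^{\sigma+2k}$.

Given $h\in H^\sigma(A,0)$, put $v:=KL^{-1}Jh$ and $v':=v-V'B'v$. Both depend continuously on $h$ as elements of $H^{\sigma+2k}$. Moreover, $Lv=h$ and $ALv=0$. For smooth $h$, estimate \eqref{apriori} for the problem $(AL,B')$ gives $\|v'\|_{H^t}\leq c_t\|h\|_{H^\sigma}$ for every $t$. By Corollary~\ref{cor-dense}, this extends to all $h\in H^\sigma(A,0)$. For smooth $h$ we also have
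\begin{equation}\label{trace-null}
Bh=(BLV')B'v+BLv'.
\end{equation}
The entry of $BLV'$ that carries $(\partial_\nu^iv)|_\Gamma$ to the $j$-th component is a pseudodifferential operator of order $m_j+2k-i$. By (E1) and (F2), the right side of \eqref{trace-null} is bounded from $H^\sigma(A,0)$ to $\partial H^\sigma$ and from $X(A,0)$ to $\partial X$.

Thus $B$ extends by continuity to every $H^\sigma(A,0)$. These extensions agree and define $B$ on $H^{-\infty}\cap\ker A$. We have proved that
\begin{equation}\label{B-null}
B:X(A,0)\to\partial X\quad\mbox{is bounded for every }X\in\UU.
\end{equation}

\emph{Step~$3$.} By density and \eqref{B-null}, estimate \eqref{apriori} holds for all $h\in H^\sigma(A,0)$. Hence
\begin{equation}\label{left}
h-VBh\in\Cinf\quad\mbox{for all }h\in H^{-\infty}\cap\ker A.
\end{equation}
With $P$ from \eqref{P}, the operator $BPV$ is bounded on every $\partial H^\sigma$. On smooth vectors, $BPV-I$ equals the smoothing operator $(BV-I)-BR(AV)$. By density,
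\begin{equation}\label{right}
BPVg-g\in(C^\infty(\Gamma))^l\quad\mbox{for all }g\in(\mathcal D'(\Gamma))^l.
\end{equation}
If $g\in\partial W$, then $PVg\in W(A,0)\subset X(A,0)$. So \eqref{B-null} and \eqref{right} give $g\in\partial X$. By the closed graph theorem, $W\hookrightarrow X$ and $\partial W\hookrightarrow\partial X$.

\emph{Step~$4$.} Let $\alpha>d-2l+\pi(\beta,n)$. By (E1) and Step~3, the usual operator $B:W\to\partial X$ is bounded. On $W(A,0)$ it agrees with the operator of Step~2. To see this, embed $W$ in a space $\widetilde W\in\UU$ that has finite exponents and still satisfies the hypothesis of (E1). Both operators are continuous on $\widetilde W(A,0)$, where smooth solutions are dense. For $u\in X(A,Y)$ we have $Pu\in X(A,0)$ and $RAu\in W$, and we put
\begin{equation}\label{def-B}
Bu:=B(Pu)+B(RAu).
\end{equation}
This extends both operators and makes \eqref{Fredholm} bounded.

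\emph{Step~$5$.} Suppose that $u\in X(A,Y)$ and $(A,B)u$ is smooth. Then $RAu$ is smooth, hence so is $B(Pu)$, and $Pu$ is smooth by \eqref{left}. Thus $u\in\Cinf$. By (E2), the kernel of \eqref{Fredholm} is $N$, and its range meets $M$ only at zero.

Given $(f,g)\in Y\times\partial X$, put
\[
u:=Rf+PV(g-BRf)\in W+X(A,0)\subset X(A,Y).
\]
The vector $(f,g)-(A,B)u$ is smooth by Lemma~\ref{lem-R} and \eqref{right}. It therefore lies in $M+(A,B)(\Cinf)$. This proves (i).

\emph{Step~$6$.} Since $W\hookrightarrow X(A,Y)$, an extension as in (ii) would make every $B_j$ continuous from $W$ to $\mathcal D'(\Gamma)$. According to \cite[Theorem~1.1]{Johnsen}, such continuity with $\alpha+2l<d+\pi(\beta,n)$ forces $B_j$ to be of class at most $d$, which means that $Q_{j,d}=0$. This contradicts the choice of $d$.
\end{proof}

\begin{remark}
We do not list the parameters for which (i) survives on the borderline $\alpha=d-2l+\pi(\beta,n)$. If $\beta,\gamma<\infty$, Steps 4 and 5 with $\widetilde W=W$ show that it does so exactly when $B$ extends to a bounded operator $W\to\partial X$.
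\end{remark}

\section{Historical comments on the results}\label{sec5}

The use of an approximate right inverse to interpolate the spaces $X(T,Y)$ goes back to Lions and Magenes \cite[Chapter~1, Section~14.3]{LM}. It was applied to inner product Sobolev spaces in \cite{KaMiMu} and extended to arbitrary functors in \cite[Theorem~2.1]{CM}. These results require $I-TR$ to map $Z_j$ into $Y_j$. Theorem~\ref{th-basic} follows the same scheme but imposes no relation between the remainder and $Y_j$.

The alternative in Step~1 of Lemma~\ref{lem-codim} is a functorial form of the classification of interpolation spaces by Aronszajn and Gagliardo \cite{AG}. Interpolation of subspaces, of finite codimension in particular, has a large literature; see \cite{ACK,Audiard,Janson}. The critical values of the interpolation parameter met there come from constraints that are bounded on only one space of the pair. In Lemma~\ref{lem-codim} the constraints are bounded on both.

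Kalton, Mayboroda, and Mitrea \cite[Theorem~1.5]{KMM} obtained the real and complex interpolation of the spaces $X(A,0)$ over Lipschitz domains for homogeneous elliptic operators with constant coefficients. Anop, Denk, and Murach \cite[Theorem~7.8]{ADM} allowed variable coefficients for Hilbert spaces over smooth domains. It is pointed out in \cite[Section~5]{CM} that the case $Y_j=\{0\}$ lies outside the main theorem there, and that in smooth domains it can be approached through the Dirichlet problem. Theorem~\ref{th-main} uses no boundary-value problem, which is why proper ellipticity is not needed. The parametrix and the Riesz theory in Lemma~\ref{lem-R} are classical, and Rychkov's operator is already used in \cite{CM}. Corollary~\ref{cor-dense} should be compared with the sufficient conditions for admissible $Y$ in \cite[Theorem~3.7]{CM}.

Cusps are a familiar source of counterexamples for Sobolev spaces; see \cite{CHM} and \cite[Example~9.1]{DPV}, where the same inward cusp appears. Theorem~\ref{th-cusp} concerns a different property, since \eqref{main} does not require $\FF[X_0,X_1]$ to be a Sobolev space.

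Theorems 4.3 and 4.6 of \cite{CM} give Theorem~\ref{th-Fredholm}(i) when $X$ and $Y$ have the same type and exponents, $p<\infty$, $q<\infty$ in the $F$-case, and $\alpha>\max_jm_j-2l+\pi(p,n)$. Theorem~\ref{th-Fredholm} adds the spaces $B^s_{\infty,q}$, among them the H\"older--Zygmund spaces of negative order, and the spaces $F^s_{p,\infty}$. It also decouples the exponents of $X$ and $Y$ and replaces the total order of $B$ with its normal order. In the classical range of $s$, the role of the normal order is known from \cite{Johnsen}. Traces of solutions of $Ah=0$ in inner product Sobolev spaces of every order go back to Seeley \cite{Seeley}.

\section{Appendix A}\label{sec6}

\begin{proof}[Proof of Theorem $\ref{th-cusp}$.]
Near the origin $\Omega$ is given by $x_1<|x_2|^{1/\kappa}$, and elsewhere its boundary is Lipschitz. Put $u(x):=z^{-1/2}$, where $z=x_1+ix_2$ and $0<\arg z<2\pi$. This function is harmonic in $\Omega$. It suffices to show that
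\[
u\in[H^0,H^1]_\theta\quad\mbox{and}\quad
u\notin[H^0(\Delta,H^0),H^1(\Delta,H^0)]_\theta.
\]

\emph{Step~$1$.} Choose $\eta\in C_0^\infty(\RR^2\setminus\{0\})$ with $\sum_{k\geq0}\eta(2^kx)=1$ on $\Omega$. The function $\eta u$ is smooth apart from a jump across the $x_1$-axis. Hence it belongs to $H^\theta(\RR^2)$, as $\theta<1/2$. By homogeneity,
\[
\|\eta(2^k\cdot)u\|_{H^\theta(\RR^2)}\leq c\,2^{k/2}2^{k(\theta-1)},
\]
which is summable. Thus $u\in K(H^\theta(\RR^2))\subset[H^0,H^1]_\theta$.

\emph{Step~$2$.} Take $0\leq\varphi\in C_0^\infty(1,2)$ with $\varphi\not\equiv0$, and $\psi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For small $r>0$ put
\[
w_r(x):=r^{-1}\varphi(x_1/r)\,\psi(x_2/r)\,(x_2-x_1^\kappa\operatorname{sgn}x_2),
\qquad x\in\overline\Omega.
\]
This function is smooth up to the boundary and vanishes on $\partial\Omega$. Its support has area $O(r^2)$, and $|w_r|\leq c$, $|\Delta w_r|\leq cr^{-2}$. Hence the functional
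\[
\ell_r(v):=\int_\Omega(v\,\Delta w_r-w_r\,\Delta v)\,dx
\]
has norm $O(r^{-1})$ on $H^0(\Delta,H^0)$.

If $v\in H^1(\Delta,H^0)$ or $v=u$, Green's formula gives
\begin{equation}\label{jump}
\ell_r(v)=\frac1r\int_r^{2r}\varphi(t/r)\,(1+\kappa^2t^{2\kappa-2})\,
\bigl(v(t,-t^\kappa)-v(t,t^\kappa)\bigr)\,dt.
\end{equation}
Let $\widetilde v\in H^1(\RR^2)$ extend $v\in H^1(\Delta,H^0)$. By \eqref{jump} and the Cauchy--Schwarz inequality,
\[
|\ell_r(v)|\leq\frac cr\int_r^{2r}\!\!\int_{-t^\kappa}^{t^\kappa}|\partial_2\widetilde v(t,x_2)|\,dx_2\,dt
\leq c\,r^{(\kappa-1)/2}\|\widetilde v\|_{H^1(\RR^2)}.
\]
So $\ell_r$ has norm $O(r^{(\kappa-1)/2})$ on $H^1(\Delta,H^0)$.

\emph{Step~$3$.} By interpolation, every $v\in[H^0(\Delta,H^0),H^1(\Delta,H^0)]_\theta$ satisfies
\[
\ell_r(v)=O(r^{-1+\theta(\kappa+1)/2})=o(r^{-1/2})\quad\mbox{as }r\to0,
\]
because $\theta>1/(\kappa+1)$. However, $u(t,\pm t^\kappa)\sim\pm t^{-1/2}$ as $t\to0$, so \eqref{jump} yields
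\[
r^{1/2}\ell_r(u)\to-2\int_1^2\varphi(t)\,t^{-1/2}\,dt\neq0.
\]
Thus $u$ does not belong to this interpolation space.
\end{proof}

\section{Appendix B}\label{sec7}

\begin{proof}[Proof of Theorem $\ref{th-rough}$.]
By Theorem~\ref{th-basic}(i), we need a morphism that is a right inverse of $A$ modulo finite-rank operators. For large $k$ the PDO $A_k$ is right elliptic; let $R_k$ be given by Lemma~\ref{lem-R}. We will show that finite-rank corrections make the $R_k$ uniformly bounded.

\emph{Step~$1$.} In the proof of Lemma~\ref{lem-R}, choose a sufficiently small neighbourhood $U=U_k$. By (b), we can arrange that $A_k^\circ$ and $(A_k^\circ(A_k^\circ)^*)^{-1}$ are bounded for $x\in U_k$, $|\xi|=1$, uniformly in $k$. The corresponding symbols $b_k$ in \eqref{symbol} then satisfy
\[
|\partial_\xi^\nu b_k(x,\xi)|\leq c_\nu|\xi|^{-m-|\nu|}
\]
with $c_\nu$ independent of $k$. Let $\zeta\in C^\infty(\RR^n)$ vanish for $|\xi|\leq1$ and equal $1$ for $|\xi|\geq2$. Put $b_{k,\tau}(x,\xi):=b_k(x,\xi)\zeta(\xi/\tau)$, where $\tau\geq1$. The seminorms of this symbol in $S^{-m}_{1,1/2}$ are
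\[
\sup_{x,\xi}\,(1+|\xi|)^{m+|\nu|-|\mu|/2}\,|\partial_x^\mu\partial_\xi^\nu b_{k,\tau}(x,\xi)|.
\]
For $\mu=0$ they are bounded uniformly in $k$ and $\tau$. For $\mu\neq0$ they do not exceed $c_{k,\mu,\nu}\tau^{-1/2}$. By (F1) and (F2), we can choose $\tau=\tau_k$ so large that the operators
\[
R_k':=K\,b_{k,\tau_k}(x,D)\,J:Z_j\to X_j,\qquad j=0,1,
\]
are bounded uniformly in $k$.

\emph{Step~$2$.} Up to a smoothing operator, $R_k-R_k'$ has the form $KQ'J$ with $Q'$ of order $-m-1$. Hence it is bounded from $Z_j$ to $X_j^{(1)}$.

Fix compactly supported wavelets that are smooth enough to characterize the counterparts of $X_j$ and $X_j^{(1)}$ over $\RR^n$ \cite[Theorem~1.64]{T06}. Let $\Pi_iu$ be the restriction to $\Omega$ of the wavelet expansion of $Ju$, truncated at level $i$. Since $\Omega$ is bounded, $\Pi_i$ has finite rank. The wavelet characterization gives
\[
\|I-\Pi_i\|_{X_j^{(1)}\to X_j}\leq c\,2^{-i}.
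\]
For sufficiently large $i=i_k$, the operators
\[
R_k'':=R_k'+(I-\Pi_{i_k})(R_k-R_k'):Z_j\to X_j
\]
are therefore bounded uniformly in $k$. Each differs from $R_k$ by a finite-rank operator, so $\Lambda_k:=I-A_kR_k''$ has finite rank.

\emph{Step~$3$.} We have $AR_k''=I+S_k-\Lambda_k$, where $S_k:=(A-A_k)R_k''$. By (a), the quasi-norms of $S_k$ on $Z_0$ and $Z_1$ tend to zero. For large $k$ the Neumann series of $(I+S_k)^{-1}$ converges on both spaces and defines a morphism. Then $R:=R_k''(I+S_k)^{-1}$ satisfies $AR=I-\Lambda_k(I+S_k)^{-1}$, as required.
\end{proof}

\end{document}
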